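# Coherence of long renormalized waves in thermalized Fermi-Pasta-Ulam chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lifetime of renormalized waves in the β-Fermi-Pasta-Ulam (FPU) chain in thermal equilibrium is studied without closure assumptions. The chain is long, and the product $g$ of the anharmonicity and the temperature is small. It is proved that every renormalized wave, down to the lowest mode, stays coherent for $g^{-2}/\ln^6(1/g)$ of its own periods. Long waves therefore outlive the kinetic time $g^{-2}$ by an arbitrarily large factor. The initial loss of coherence is shown to be given asymptotically by an explicit four-wave integral. Up to logarithms, this holds until the time $g^{-2}/\max(\omega,g)$, where $\omega$ is the frequency of the wave. The integral yields a $t^{4/3}$ law followed by a $t\ln(\omega^3t)$ law, and shows that the lifetime estimate is sharp up to logarithms. The proof uses an auxiliary damping proportional to the frequency of each wave.

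## I. Introduction

Chains of particles joined by nonlinear springs are among the simplest systems in which one can ask how long a sound wave survives in a thermal background. We consider the periodic β-FPU chain

$$H=\sum_{x=0}^{N-1}\Big[\frac{p_x^2}{2}+\frac{r_x^2}{2}+\frac{\beta}{4}r_x^4\Big],\qquad r_x=q_{x+1}-q_x,$$

with zero total momentum, in the Gibbs state at temperature $\theta$. The strength of the nonlinearity is $g=\beta\theta$. Gershgorin, Lvov and Cai [1] introduced the *renormalized waves*

$$\tilde a_k=\frac{P_k-i\eta\omega_kQ_k}{\sqrt{2\eta\omega_k}},\qquad \omega_k=2\sin\frac{\pi k}{N},$$

where $P_k=N^{-1/2}\sum_xp_xe^{2\pi ikx/N}$, and $Q_k$ is defined likewise. For a suitable factor $\eta$, related to those of Refs. [2,3], these variables are uncorrelated at equal times and obey the Rayleigh-Jeans law. Using a near-Gaussian closure, Ref. [1] also predicted their time correlations and argued that they live for many periods.

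Does this follow from the equations of motion, and how many periods does a wave last? We answer for small $g$ and large $N$. Every wave lasts at least $g^{-2}/\ln^6(1/g)$ periods, uniformly in $k$. For comparison, the equal-time size of the nonlinear force guarantees only $g^{-1}$ periods. We also prove that a completed form of the second-order formula of Ref. [1] is asymptotically exact, for the longest waves up to times $g^{-3}$ apart from logarithms.

The published rigorous results on the thermalized chain stop before the kinetic time $g^{-2}$. Maiocchi, Bambusi and Carati [4], and Grava, Maspero, Mazzuca and Ponno [5], allow a cubic term and control packets of modes for times up to the inverse temperature. Ponno *et al.* [6] show that $H$ is close in measure to a mean-field Hamiltonian at any $g$, but model the damping phenomenologically. For random-phase data out of equilibrium, Vassilev and Wu [7] justify the wave kinetic equation up to times $g^{-4/3}$. Lukkarinen and Spohn [8] reach short kinetic times in equilibrium, for a lattice Schrödinger equation in four or more dimensions.

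The predictions for long waves also disagree. The phonon Boltzmann equation gives the rate $g^2\omega^{5/3}$ [9,10]. Mode-coupling theory [3] and recent simulations [11] give $g^{4/3}\omega^{5/3}$. The golden rule is known to diverge logarithmically in one dimension [12]. We compare our results with these predictions in Section VI.

Our method combines the use of an invariant measure to turn static estimates into dynamical ones [4,13], resolvent estimates graded by polynomial degree [14], and the factorization of contact interactions from scattering theory [15]. An auxiliary damping appears in Ref. [8] as well. The new step is to damp each wave in proportion to its own frequency, and to bound the interaction in a norm weighted by that frequency. Short waves can then thermalize while a long wave is still being followed.

Section II states the results, and Section III rewrites the dynamics in terms of interacting waves. Section IV estimates the near-resonances, and Section V bounds the interaction. Section VI proves the theorems and discusses the resonance width. Conclusions are given in Section VII.

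## II. Renormalized waves

Let $\langle\cdot\rangle$ denote the Gibbs average. Let $\langle\cdot\rangle_0$ denote the average with independent $p_x$ and $r_x$, that is, without the constraints $\sum p_x=\sum r_x=0$. We use the large-$N$ value of the renormalization factor and set

$$\eta^2=\frac{\theta}{\langle r^2\rangle_0},\qquad \lambda=\frac{g}{\eta^4},\qquad \ell=\ln\frac1\lambda .$$

As $g\to0$, we have $\eta\to1$. From now on time is measured in units of $1/\eta$, so the renormalized frequency is $\omega=\omega_k=2\sin\kappa$, with $\kappa=\pi k/N$. The symbols $\lesssim$ and $O(\cdot)$ involve absolute constants only.

Place momenta and stretches on one lattice by setting $u_{2x}=p_x/\sqrt\theta$ and $u_{2x+1}=\eta r_x/\sqrt\theta$. All $u_j$ have unit variance under $\langle\cdot\rangle_0$, and

$$\dot u_j=u_{j+1}-u_{j-1}\ \ (j\text{ odd}),\qquad \dot u_j=F(u_{j+1})-F(u_{j-1})\ \ (j\text{ even}),$$

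where $F(u)=\eta^{-2}u+\lambda u^3$. The wave $\tilde a_k$ is a multiple of $A=N^{-1/2}\sum_je^{i\kappa j}u_j$, which satisfies

$$\dot A=-i\omega(A+J),\qquad J=N^{-1/2}\sum_{j\text{ odd}}e^{i\kappa j}\,[F(u_j)-u_j].$$

Hence

$$e^{i\omega t}A(t)-A(0)=-i\omega\,\Phi(t),\qquad \Phi(t)=\int_0^te^{i\omega s}J(s)\,ds. \tag{1}$$

We measure coherence by

$$C_k(t)=\frac{\langle\tilde a_k(t)\tilde a_k^*(0)\rangle}{\langle|\tilde a_k|^2\rangle},\qquad D_k(t)=\frac{\langle|\tilde a_k(t)-e^{-i\omega t}\tilde a_k(0)|^2\rangle}{\langle|\tilde a_k|^2\rangle}.$$

For a group of wave numbers $\xi=(\xi_1,\dots,\xi_n)\in(\mathbb R/2\pi\mathbb Z)^n$, define

$$\Omega(\xi)=\sum_i2\sin\xi_i,\qquad \rho(\xi)=\sum_i2|\sin\xi_i| .$$

Let $\Sigma_n(K)$ consist of the two sheets $\sum\xi_i=K$ and $\sum\xi_i=K+\pi$, each with the uniform probability measure. The second-order prediction for the loss of coherence is

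$$G_k(t)=\frac32\lambda^2\omega^2\int_{\Sigma_3(\kappa)}\frac{1-\cos t(\Omega-\omega)}{(\Omega-\omega)^2}\,d\xi. \tag{2}$$

There are a constant $g_0>0$ and a function $N_0(g)$ such that the following two theorems hold for $0<g\le g_0$, $N\ge N_0(g)$ and **every** $k=1,\dots,N-1$.

**Theorem 1.** *For all $t\ge0$,*

$$D_k(t)\lesssim\lambda^2\ell^6\,\omega t. \tag{3}$$

*For $t\ge\lambda^{-3}$, one also has $D_k(t)\lesssim(\lambda^2\ell^6\omega t)^2$.*

**Theorem 2.** *If $t\ge1$ and $\varepsilon=[\ell^{14}\lambda^2(\omega t+t^{2/3})]^{1/4}\le1$, then*

$$1-|C_k(t)|=G_k(t)\,[1+O(\varepsilon)].$$

The Appendix evaluates the integral (2):

$$G_k(t)=\frac{9}{4\pi}\lambda^2\omega t\,\big[\ln(\omega^3t)+O(1)\big]\qquad(\omega^3t\ge1), \tag{4}$$

$$G_k(t)\sim\frac{27\,\Gamma(1/3)^2}{32\pi^2}\,\lambda^2\omega^2t^{4/3}\qquad(\omega^3t\to0,\ \omega t\to\infty). \tag{5}$$

If instead $t\to\infty$ and $\omega t\to0$, the constant in Eq. (5) is doubled.

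## III. Wave description of the β-FPU chain

We first work on the infinite lattice with the measure $\langle\cdot\rangle_0$. Let $W_n(u)$ be the monic orthogonal polynomials for an odd site. Put $h_n=\langle W_n^2\rangle_0$, $B_n=h_n/h_{n-1}$ and $B_0=0$, so that $uW_n=W_{n+1}+B_nW_{n-1}$.

The adjoint of $\partial=d/du$ is $\partial^*=F-\partial$. The polynomial $\partial^*W_n$ has degree $n+3$ and is orthogonal to all polynomials of degree at most $n$. Parity and duality then give

$$\partial^*W_n=\varphi_nW_{n+1}+\lambda W_{n+3},\qquad \partial W_n=nW_{n-1}+\lambda B_nB_{n-1}B_{n-2}W_{n-3}.$$

Computing $\varphi_n$ in two ways yields Freud's equation [16],

$$\varphi_n=\frac{n+1}{B_{n+1}}=\eta^{-2}+\lambda(B_n+B_{n+1}+B_{n+2}).$$

The choice of $\eta$ makes $B_1=1$. Thus $\varphi_0=1$ and $F=u+\lambda W_3$.

Since $\eta^{-2}\ge1/2$, we have $B_n\le2n$. Subtracting the equation for $n=0$ and iterating three times gives

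$$\varphi_n=1+3\lambda n-9\lambda^2n(n+1)+O(\lambda^3n^3),\qquad n\le2\ell. \tag{6}$$

Define $c^+W_n=W_{n+1}$ and $cW_n=nW_{n-1}$. On even sites use the same definitions with Hermite polynomials, so that there $u=c^++c$ and $\partial=c$. On odd sites, Newton's interpolation formula gives

$$\partial^*=c^++\lambda(c^+)^3+\sum_{m\ge2}\alpha_m(c^+)^mc^{m-1},\qquad \partial=c+\sum_{m\ge3}\gamma_m(c^+)^{m-3}c^m .$$

Here $(m-1)!\,\alpha_m$ is the $(m-1)$-th forward difference of $\varphi_n$ at $n=0$. Similarly, $(m-3)!\,\gamma_m$ is the $(m-3)$-th difference of $\lambda/(\varphi_n\varphi_{n+1}\varphi_{n+2})$. By Eq. (6),

$$\alpha_2,\gamma_3=O(\lambda),\qquad \alpha_3,\gamma_4=O(\lambda^2),\qquad \text{all other }\alpha_m,\gamma_m=O\Big(\frac{\lambda^32^mm^5}{m!}\Big), \tag{7}$$

for $m\le\ell$.

The generator of the dynamics is

$$L=\sum_{j\text{ odd}}\big[(c^+_{j+1}-c^+_{j-1})\,\partial_j-\partial_j^*\,(c_{j+1}-c_{j-1})\big]=L_0+V,$$

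where $L_0$ is quadratic in $c$ and $c^+$. The interaction $V$ consists of vertices that turn $m$ incoming waves into $m'$ outgoing waves:

- $1\to3$, with coefficient $-\lambda$ and the lattice difference on the incoming wave;
- $m\to m$, with coefficient $-\alpha_m$ and the difference on an incoming wave;
- $m\to m-2$, with coefficient $\gamma_m$ and the difference on an outgoing wave.

Using monic rather than orthonormal polynomials is what puts the difference in $m\to m$ on an incoming wave. This will be needed in Section V.

For $\mathbf j=(j_1,\dots,j_n)$, let $[\mathbf j]$ be the product over sites of the monic polynomial whose degree is the multiplicity $n_j$ of that site in $\mathbf j$. An observable of wave number $\kappa$ is a formal sum $f=\sum_n\sum_{\mathbf j}f_n(\mathbf j)[\mathbf j]$ with symmetric kernels

$$f_n(\mathbf j)=\int_{\Sigma_n(\kappa)}\hat f_n(\xi)\,e^{i\xi\cdot\mathbf j}\,d\xi .$$

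Only odd $n$ will occur. We use the norm

$$\|f\|^2=2\sum_nn!\int_{\Sigma_n(\kappa)}|\hat f_n|^2d\xi=\sum_nn!\sum_{\mathbf j}{}'\,|f_n(\mathbf j)|^2,$$

where the primed sum is taken modulo a common shift by two sites.

The variance per particle, $\|f\|_0^2$, is the same sum with the extra weight $\prod_{j\text{ odd}}h_{n_j}/n_j!$. By Eq. (6), this weight is $1+O(\lambda n^2)$. The two norms are therefore equivalent in degrees $n\le\ell$, and different degrees are orthogonal in both.

In this representation $L_0$ is multiplication by $-i\Omega$. The force $J$ has degree three, with $\hat J_3=\pm\lambda/2$ on the two sheets. A vertex $v$, with its coefficient removed, acts on degree $n$ by

$$\widehat{vf}(\xi',\zeta)=\frac{n!}{(n-m)!}\,\mathrm{Sym}\int_{\Sigma_m(K)}w(\xi,\xi')\,\hat f_n(\xi,\zeta)\,d\xi. \tag{8}$$

Here $\zeta$ lists the $n-m$ spectator waves, $K=\kappa-\sum\zeta_i$, $\xi'\in\Sigma_{m'}(K)$, and Sym denotes symmetrization.

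The lattice difference produces the factor $2\sin\xi_1$ or $2\sin\xi_1'$. Because $\hat f_n$ is symmetric, $2\sin\xi_1$ can be replaced by $\Omega(\xi)/m$. Consequently,

$$|w|\le|\Omega(\xi)|/m\quad(1\to3,\ m\to m),\qquad |w|\le2|\sin\xi_1'|\quad(m\to m-2). \tag{9}$$

## IV. Dispersion relation and resonances

Fix a time $t$ and a damping strength $\delta$ with

$$1\le t\le\lambda^{-3},\qquad \lambda^2\ell^8\le\delta\le1. \tag{10}$$

For real $E$, introduce the broadened resonance denominators

$$\mu_0=t^{-1}+|\Omega(\xi)-E|,\qquad \mu=\mu_0+\delta\rho(\xi).$$

All bounds in this section are uniform in $E$ and $K$. On $\Sigma_m(K)$ we have $|\Omega|\le\rho$ and $\omega_K:=2|\sin K|\le\rho$.

The damping alone gives

$$\int_{\Sigma_m}\frac{d\xi}{\mu}\lesssim\frac\ell\delta\quad(m\ge2),\qquad \int_{\Sigma_m}\frac{d\xi}{\rho\mu}\lesssim\frac1\delta\quad(m\ge4). \tag{11}$$

The first bound follows from $\mu\ge t^{-1}+2\delta|\sin\xi_1|$. The second uses the integrability of $\rho^{-2}$ in three variables.

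Next consider pairs. On the sheet with sum $K$, write $\xi_{1,2}=K/2\pm\psi$. Then

$$\Omega=4\sin(K/2)\cos\psi,\qquad \rho\le|\Omega|+4|\sin\psi|.$$

Since $|\Omega\sin\psi|\le|d\Omega/d\psi|$, a change of variable proves the first of the bounds

$$\int_{\Sigma_2}\frac{|\Omega\sin\psi|}{\mu}\,d\xi\lesssim\ell,\qquad \int_{\Sigma_2}\frac{|\Omega|}{\mu}\,d\xi\lesssim\frac{\ell}{\sqrt\delta}. \tag{12}$$

For the second, use the first where $|\sin\psi|\ge\sqrt\delta$, and use $|\Omega|/\mu\le1/\delta$ elsewhere.

For triples on the sheet with sum $K$, write $\xi_i=K-2\phi_i$ with $\phi_1+\phi_2+\phi_3=K$. The angles $\phi_1,\phi_2$ are uniform modulo $\pi$, and

$$\Pi:=\Omega-2\sin K=8\sin\phi_1\sin\phi_2\sin\phi_3. \tag{13}$$

The zeros of $\Pi$ are the trivial resonances of Ref. [1]. Let $s_1\le s_2\le s_3$ be the ordered values of $|\sin\phi_i|$. For dyadic $d\le1$, let $S_d=\{d\le s_2<2d\}$.

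**Lemma.** *For every integrable function $y\ge0$ on $\mathbb R$,*

$$\int_{S_d}s_3\,y(\Pi)\,d\xi\lesssim\|y\|_{L^1}.$$

*Proof.* At fixed $\phi_2$, the function $\Pi$ of $\phi_1$ takes each value at most twice, and

$$\frac{\partial\Pi}{\partial\phi_1}=8\sin\phi_2\,\sin(\phi_3-\phi_1). \tag{14}$$

Call a point of $S_d$ regular if, after some relabeling, $d/2\le|\sin\phi_2|\le4d$ and $|\sin(\phi_3-\phi_1)|\ge s_3/20$. By Eq. (14), the regular points contribute at most a constant times

$$\|y\|_{L^1}\int_{d/2\le|\sin\phi_2|\le4d}\frac{d\phi_2}{|\sin\phi_2|}\lesssim\|y\|_{L^1}.$$

If $s_1\le s_3/2$, the point is regular. Indeed, the sine of the difference between the smallest and largest angles has modulus at least $s_3-s_1$.

Otherwise all $s_i$ lie in $[d/2,4d]$, and an irregular point has $|\sin(\phi_i-\phi_j)|<s_3/20$ for all $i,j$. It is then close to one of the three points with $\xi_1=\xi_2=\xi_3=\xi^*$. More precisely, $\xi_i=\xi^*+re_i$, where $e$ is a unit vector with $\sum e_i=0$. With $s^*=|\sin\xi^*|$, we have $s_3\le2s^*$ and $r\le s^*/2$.

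By the mean value theorem, for some $\vartheta_i\in[0,1]$,

$$\partial_r\Pi=-2r\sum_ie_i^2\sin(\xi^*+\vartheta_ire_i).$$

This derivative has constant sign and modulus at least $rs^*$. Integration in polar coordinates completes the proof. ∎

The Lemma has three consequences. First, $\rho\le30s_3$, because $|\sin K|\le3s_3$. We apply the Lemma with $y(\Pi)=1/\mu_0$ on $|\Pi|\le8$, for which $\|y\|_{L^1}\lesssim\ell$, and sum over the $O(\ell)$ values $d\ge1/t$. The remaining set has measure $O(t^{-2})$. Thus

$$\int_{\Sigma_3}\frac{\rho}{\mu_0}\,d\xi\lesssim\ell^2. \tag{15}$$

Second, on $\Sigma_3(\kappa)$ we have $\rho\ge\omega$, and the set $\rho\le t^{-1/3}$ has measure $O(t^{-2/3})$. Hence

$$\int_{\Sigma_3(\kappa)}\frac{d\xi}{\mu_0}\lesssim\ell^2\Lambda,\qquad \Lambda:=\frac1{\omega+t^{-1/3}}. \tag{16}$$

Third, $s_3\ge\max(d,|\Pi|/32d^2)$ on $S_d$. Summing over $d$, the probability density of $\Pi$ is at most a constant times

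$$\sum_d\min\Big(\frac1d,\frac{d^2}{|\Pi|}\Big)\lesssim|\Pi|^{-1/3}. \tag{17}$$

## V. Effective strength of the interactions

Set $n_0=\lceil10\ell/\ln\ell\rceil$ and $n_*=2n_0+5$. For small $g$, we have $n_*+2\le\ell$ and $3^{n_*}=\lambda^{-o(1)}$. For real $\nu$, let $M$ be multiplication by

$$M=t^{-1}+\delta\rho+|\Omega-\omega+\nu|,$$

where $\rho$ and $\Omega$ now include all waves in the kernel.

**Proposition.** *Assume Eq. (10). For $f$ of degree at most $n_*$ and for $b=0,1$,*

$$\|\rho^{b/2}M^{-1/2}Vf\|\lesssim\frac{\lambda\ell^3}{\sqrt\delta}\,\|\rho^{b/2}M^{1/2}f\|, \tag{18}$$

*uniformly in $\kappa$ and $\nu$.*

*Proof.* Fix a vertex and the spectators $\zeta$ in Eq. (8). Write $\rho,\Omega,\mu$ for the incoming group and $\rho',\Omega',\mu'$ for the outgoing group, with the same $E=\omega-\nu-\Omega(\zeta)$. Then $M\ge\mu$ before the vertex and $M\ge\mu'$ after it. The ratio of the total weights is

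$$\frac{\rho(\zeta)+\rho'}{\rho(\zeta)+\rho}\le1+\frac{\rho'}{\rho}.$$

Sym is an orthogonal projection that commutes with the weights. By the Cauchy-Schwarz inequality, the norm of the vertex between the spaces in Eq. (18) is therefore at most

$$\frac{n!}{(n-m)!}\sqrt{\frac{(n-m+m')!}{n!}}\ \sup_\zeta\sqrt T,\qquad T=\iint|w|^2\Big(1+\frac{\rho'}{\rho}\Big)\frac{d\xi\,d\xi'}{\mu\mu'}. \tag{19}$$

We estimate $T$ using Eq. (9).

*Vertex $1\to3$.* Here $|w|\le\rho=\omega_K\le\rho'$ and $\mu\ge\delta\omega_K$. Thus $T\lesssim\delta^{-1}\int(\rho'/\mu')\,d\xi'\lesssim\ell^2/\delta$, by Eq. (15).

*Vertex $3\to1$.* Here $|w|\le\rho'=\omega_K\le\rho$ and $\mu'\ge\delta\omega_K$. Thus $T\lesssim\delta^{-1}\int(\rho/\mu)\,d\xi\lesssim\ell^2/\delta$. In both of these cases the vertex vanishes if $\omega_K=0$.

*Vertex $2\to2$.* The common value of $E$ gives $|\Omega|\le|\Omega'|+\mu+\mu'$. Also $|\Omega|\le\min(\rho,4)$ and $\rho'\le|\Omega'|+4|\sin\psi'|$. Therefore

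$$|w|^2\Big(1+\frac{\rho'}\rho\Big)\le\Omega^2+|\Omega|\rho'\le2|\Omega\Omega'|+4|\Omega'\sin\psi'|+8(\mu+\mu').$$

By Eqs. (11) and (12), the three terms contribute $O(\ell^2/\delta)$, $O(\ell^2/\delta)$ and $O(\ell/\delta)$.

*Vertices $m\to m$ with $m\ge3$.* Here $|w|^2(1+\rho'/\rho)\le8$, so Eq. (11) gives $T\lesssim\ell^2/\delta^2$.

*Vertices $m\to m-2$ with $m\ge4$.* Here $|w|\le2$ and $\rho'/\mu'\le1/\delta$. The two bounds in Eq. (11) give $T\lesssim\ell^2/\delta^2$.

It remains to sum over the vertices, using Eqs. (7) and (19).

- The three vertices with four waves contribute $O(\lambda n^2\ell/\sqrt\delta)$.
- The vertices $3\to3$ and $4\to2$ contribute $O(\lambda^2n^3\ell/\delta)$.
- All others contribute at most a constant times $\lambda^3\ell^5\sum_m2^m\binom nm\ell/\delta=\lambda^3\ell^63^n/\delta$.

Since $n\le n_*$ and $\delta\ge\lambda^2\ell^8$, the total is $O(\lambda\ell^3/\sqrt\delta)$. The degree changes only by $0$ or $\pm2$, so the sum over $n$ costs at most a factor of three. ∎

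The same summation without weights gives $\|Vf\|\le\|f\|$ in these degrees.

## VI. Resonance width

We now approximate the integral $\Phi$ in Eq. (1). Let $L_\delta=L_0+i\omega-\delta\rho$. For $0\le s\le t$, define

$$\Psi_0(s)=\int_0^se^{(s-s')L_\delta}J\,ds',\qquad \Psi_{i+1}(s)=\int_0^se^{(s-s')L_\delta}V\Psi_i(s')\,ds'.$$

The sum $\Psi=\sum_{i=0}^{n_0}\Psi_i$ has degree at most $n_*-2$. It vanishes at $s=0$ and satisfies

$$\partial_s\Psi=(L+i\omega)\Psi+J+\mathcal R,\qquad \mathcal R=-\delta\rho\Psi-V\Psi_{n_0}. \tag{20}$$

The damping is thus only a device for constructing $\Psi$. Its whole effect is counted in the residual $\mathcal R$.

The Laplace transform of $\Psi_i$ is $z^{-1}(RV)^iRJ$, where $R=(z-L_\delta)^{-1}$. On the line $z=t^{-1}+i\nu$ we have $|R|\le\sqrt2/M$. The Proposition and Eqs. (15) and (16) show that $f=(RV)^iRJ$ obeys

$$\|M^{1/2}f\|\lesssim\sigma^i\lambda\ell\sqrt\Lambda,\qquad \|\rho^{1/2}M^{1/2}f\|\lesssim\sigma^i\lambda\ell,$$

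where $\sigma$ is a constant multiple of $\lambda\ell^3/\sqrt\delta$. In particular, $\sigma\lesssim1/\ell$.

Since $M\ge t^{-1}$ and $M\ge\delta\rho$,

$$\|f\|\le\sqrt t\,\|M^{1/2}f\|,\qquad \|\delta\rho f\|\le\sqrt\delta\,\|\rho^{1/2}M^{1/2}f\|.$$

For $|\nu|>8\ell$ we have $M\ge|\nu|/2$, and both inequalities gain a factor $O(\sqrt{\ell/|\nu|})$. Inverting the Laplace transform therefore costs a factor $O(\ell)$, which comes from $\int d\nu/|z|$. We obtain

$$\|\Psi_i(s)\|\lesssim\sigma^i\lambda\ell^2\sqrt{t\Lambda},\qquad \|\delta\rho\Psi_i(s)\|\lesssim\sigma^i\lambda\ell^2\sqrt\delta. \tag{21}$$

The second bound contains neither $t$ nor $1/\omega$. This is the reason for the weight $\rho$ in Eq. (18), and it is what makes the result uniform for long waves.

Our choice of $n_0$ gives $\sigma^{n_0}\le\lambda^5$, while $t\Lambda\le\lambda^{-4}$. Hence

$$\|\mathcal R(s)\|\lesssim\lambda\ell^2\sqrt\delta. \tag{22}$$

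Let $\Phi^{\rm f}=\int_0^te^{s(L_0+i\omega)}J\,ds$ be the integral for free waves. Direct evaluation and Eq. (16) give

$$G_k(t)=\tfrac14\omega^2\|\Phi^{\rm f}\|^2,\qquad \|\Phi^{\rm f}\|\lesssim\lambda\ell\sqrt{t\Lambda}. \tag{23}$$

Duhamel's formula bounds $\|\Psi_0(t)-\Phi^{\rm f}\|$ by $\int_0^t\|\delta\rho\Psi_0\|\,ds$. Adding the terms $i\ge1$ from Eq. (21), we find

$$\|\Psi(t)-\Phi^{\rm f}\|\lesssim\mathcal E,\qquad \mathcal E:=\lambda\ell^2\sqrt\delta\,t+\lambda^2\ell^5\sqrt{t\Lambda/\delta}. \tag{24}$$

We next return to the finite chain, with $\|\cdot\|_N^2=\langle|\cdot|^2\rangle$. Let $f$ and $f'$ be polynomials in the variables of particles $0,\dots,x_0$. Let $T_x$ be the shift by $x$ particles, and put $f^{(N)}=N^{-1/2}\sum_xe^{2i\kappa x}T_xf$.

The Gibbs measure is invariant under permutations of the pairs $(p_x,r_x)$. So $\langle T_xf\,\bar f'\rangle$ has one common value $e_N$ whenever $|x|>x_0$ on the ring. Since $k\ne0$, the phases $e^{2i\kappa x}$ sum to zero, and

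$$\big\langle f^{(N)}\,\overline{f'^{(N)}}\big\rangle=\sum_{|x|\le x_0}e^{2i\kappa x}\big[\langle T_xf\,\bar f'\rangle-e_N\big]. \tag{25}$$

By the local limit theorem for bounded densities [17], the marginal of any fixed number of particles has a bounded density relative to the product measure, and this density tends to one. Thus Eq. (25) converges to the inner product associated with $\|\cdot\|_0$, uniformly in $k$.

We claim that, for $N\ge N_0(g)$, all $k$, and all $t,\delta$ satisfying Eq. (10),

$$\big|\,\|\Phi(t)\|_N-\|\Phi^{\rm f}\|\,\big|+|\langle\Phi(t)A^*\rangle|\lesssim\mathcal E. \tag{26}$$

By compactness, it suffices to prove this along sequences with $N\to\infty$ on which $(\kappa,t,\delta)$ converges, with $\kappa=0$ and $\kappa=\pi$ allowed as limits.

Construct $\Psi$ for the limiting parameters and truncate its kernels to a large finite diameter. The generator $L$ is bounded in the degrees involved, and the truncation converges uniformly on the compact curves $\Psi(s)$ and $\partial_s\Psi(s)$. Equations (22) and (24) therefore survive the truncation.

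The truncated $\Psi$ is a Fourier sum of local polynomials, which we place on the finite ring. There $L+i\omega$ generates a unitary group, because the Gibbs measure is invariant. Equation (20) then gives

$$\|\Phi(t)-\Psi(t)\|_N\le\int_0^t\|\mathcal R(s)\|_N\,ds.$$

By Eqs. (22) and (25), the upper limit of the right side is $O(\mathcal E)$. The norm of $\Psi(t)$ and its overlap with $A$ also converge, by Eq. (25).

Now use Eq. (24) and two facts about $\Phi^{\rm f}$. It has degree three, so it is orthogonal to $A$. Its two norms differ by $O(\lambda)\|\Phi^{\rm f}\|=O(\mathcal E)$. Finally, $\|\Phi^{\rm f}\|$ and $\mathcal E>0$ are continuous in the parameters, and $\Phi(t)$ is uniformly Lipschitz in $t$. This proves Eq. (26).

After increasing $N_0$, we also have $\|A\|_N^2=2+O(\lambda)$ and $\|J\|_N\lesssim\lambda$.

**Proof of Theorem 1.** Take $\delta=\lambda^2\ell^8$. For $1\le t\le\lambda^{-3}$, Eqs. (23) and (26) give

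$$\|\Phi(t)\|_N\lesssim\lambda\ell\sqrt{t\Lambda}+\lambda^2\ell^6t. \tag{27}$$

Since $\omega\Lambda\le1$, Eq. (1) yields

$$D_k\lesssim\lambda^2\ell^2\omega t+(\lambda^2\ell^6\omega t)^2.$$

Together with $D_k\le4$, this is Eq. (3). For $t\le1$, use $\|\Phi\|_N\lesssim\lambda t$ instead.

For $t\ge\lambda^{-3}$, divide $[0,t]$ into intervals with lengths between $\lambda^{-3}/2$ and $\lambda^{-3}$. On each of them the second term of Eq. (27) dominates, because $\Lambda\le t^{1/3}$. Stationarity and the triangle inequality give

$$\|\Phi(t)\|_N\lesssim\lambda^2\ell^6t\qquad(t\ge\lambda^{-3}). \tag{28}$$

This proves the second assertion, and with $D_k\le4$ also the first. ∎

**Proof of Theorem 2.** Put $X=\lambda^2t/\Lambda=\lambda^2(\omega t+t^{2/3})$, so that $\lambda^2\le X\le\ell^{-14}$. The choice $\delta=\lambda^2\ell^3X^{-1/2}$ satisfies Eq. (10) and gives $\mathcal E=2\varepsilon\lambda\sqrt{t\Lambda}$.

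The Appendix shows that $\|\Phi^{\rm f}\|\gtrsim\lambda\sqrt{t\Lambda}$. Hence $\mathcal E\lesssim\varepsilon\|\Phi^{\rm f}\|$. For $Z=e^{i\omega t}C_k(t)$, Eqs. (1), (23) and (26) give

$$1-\mathrm{Re}\,Z=\tfrac12D_k=G_k[1+O(\varepsilon)],\qquad (\mathrm{Im}\,Z)^2\lesssim\varepsilon^2G_k .$$

Also $G_k\lesssim\ell^2X\ll1$. Therefore $|Z|=\mathrm{Re}\,Z+O((\mathrm{Im}\,Z)^2)$, and the theorem follows. ∎

These theorems have several consequences for the spectrum. Write $C_k(t)=\int e^{-i\nu t}S_k(d\nu)$. The average of $2-2\cos(\nu-\omega)t$ over $0\le t\le2/\Delta\omega$ is at least one when $|\nu-\omega|\ge\Delta\omega$. So Eq. (3) implies

$$S_k\{|\nu-\omega|\ge\Delta\omega\}\lesssim\frac{\lambda^2\ell^6\,\omega}{\Delta\omega}. \tag{29}$$

Every spectral line thus has relative width $O(g^2\ell^6)$, and the renormalized dispersion locates it to the same accuracy. In particular, as $g\to0$, the width $g^{4/3}\omega^{5/3}$ of Refs. [3,11] is possible only for $\omega\lesssim g\ell^9$.

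The estimate (3) is sharp up to logarithms. Fix $a>0$, let $\omega\ge\lambda^{1-a}$, and take $t=\ell^{-15}\lambda^{-2}/\omega$. By Theorem 2 and Eq. (4), $1-|C_k|$ is of order $\lambda^2\ell\,\omega t$, within a factor $\ell^5$ of Eq. (3). This loss exceeds the Boltzmann estimate $g^2\omega^{5/3}t$ by a factor of order $\omega^{-2/3}\ell$. The Appendix shows that it comes from the crossings of the trivial resonances.

To compare with Ref. [1], keep the part of Eq. (2) in which exactly one $\sin\xi_i$ is negative. This is the real part of their $(2\to2)$ sum, with the same prefactor $9/8$. The differences are that $\omega_m+\omega_s-\omega_l$ takes its resonant value $\omega_k$ and that umklapp terms are counted with a positive sign. The near-resonances of type $(3\to1)$, neglected there, cannot be dropped for long waves. They supply half of Eq. (5), since the limiting integral is even under $\xi\to-\xi$.

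Finally, the unconstrained measure $\langle\cdot\rangle_0$ is also invariant on the ring, and for it the proof applies at $\kappa=0$. There $J$ is the total stress minus its projection on the total stretch. Equation (28) bounds its Drude weight, the part of its autocorrelation that never decays:

$$\limsup_{t\to\infty}\,\limsup_{N\to\infty}\ t^{-2}\langle|\Phi(t)|^2\rangle_0\lesssim g^4\ell^{12}.$$

The equal-time bound is of order $g^2$.

## VII. Conclusions

We have derived the long lifetime of renormalized waves directly from the Hamiltonian dynamics of the weakly nonlinear chain. Up to logarithms, each wave survives at least $g^{-2}$ periods, however long its wavelength. Its initial loss of coherence follows Eq. (2), for long waves far beyond the kinetic time.

The results have three limitations. They require small $g$, so the strongly nonlinear regime simulated in Ref. [1] remains open. The threshold $N_0(g)$ is not explicit. Theorem 2 describes the onset of decay and does not determine the complete line shape. For $\omega\ll g$ in particular, we obtain a lower bound on the lifetime but do not find its true order.

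## Appendix: Limiting behaviors of $G_k$

Let $y_t(\Pi)=(1-\cos t\Pi)/\Pi^2$. Then $\int y_t=\pi t$ and $y_t\le\min(t^2/2,\,2/\Pi^2)$. By Eq. (13),

$$G_k=\tfrac32\lambda^2\omega^2(I+I'),\qquad I=\int_{\sum\xi_i=\kappa}y_t(\Pi)\,d\xi,\qquad I'=\int_{\sum\xi_i=\kappa+\pi}y_t(\Pi-2\omega)\,d\xi .$$

To bound $I'$, use Eq. (17) and split at $|\Pi|=\omega$. On the inner part $y_t(\Pi-2\omega)\le t/\omega$. This gives

$$I'\lesssim t\,\omega^{-1/3}. \tag{A1}$$

The second sheet therefore contributes $O(\lambda^2\omega^{5/3}t)$, the order of the Boltzmann rate.

On the first sheet, $|\Pi|\le8|\phi_1\phi_2|(\omega/2+|\phi_1|+|\phi_2|)$. For $t\ge1$, this is at most $1/t$ when $|\phi_1|,|\phi_2|\le\frac14\sqrt{\Lambda/t}$. On that square $y_t\ge t^2/3$, so $I\gtrsim t\Lambda$. This is the lower bound used in Theorem 2.

For the asymptotics, let $|\phi_i|$ denote the distance to $\pi\mathbb Z$. By symmetry,

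$$I=\frac{6}{\pi^2}\int_{|\phi_1|\le|\phi_2|\le|\phi_3|}y_t(\Pi)\,d\phi_1d\phi_2 .$$

In this region $|\Pi|\gtrsim|\phi_1|\phi_2^2$. Integrating first in $\phi_1$, we find that

$$\text{the part with }|\phi_2|\ge d\text{ contributes }O(t/d). \tag{A2}$$

Suppose that $\omega^3t\ge1$, and take $d=\omega/20$. For $|\phi_1|\le|\phi_2|\le d$, the condition $|\phi_2|\le|\phi_3|$ holds automatically. Equation (14) gives

$$\frac{\partial\Pi}{\partial\phi_1}=4\omega\phi_2\,[1+O(|\phi_2|/\omega)],$$

with the bracket bounded away from zero. As $\phi_1$ varies, $\Pi$ runs between values of order $\pm\omega\phi_2^2$. The integral over $\phi_1$ is therefore

$$\frac{\pi t}{4\omega|\phi_2|}\Big[1+O\Big(\frac{|\phi_2|}{\omega}\Big)+O\Big(\frac1{t\omega\phi_2^2}\Big)\Big].$$

We integrate this over $(\omega t)^{-1/2}/20\le|\phi_2|\le\omega/20$. Smaller $|\phi_2|$ contribute $O(t/\omega)$, by $y_t\le t^2/2$. Hence

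$$I=\frac{3t}{2\pi\omega}\big[\ln(\omega^3t)+O(1)\big],$$

which with Eq. (A1) proves Eq. (4).

Now let $t\to\infty$ and $\omega^3t\to0$. By the symmetry $\kappa\to\pi-\kappa$, we may take $\kappa$ near zero. Put $x_i=2t^{1/3}\phi_i$. Equation (A2) controls large $x$ uniformly, and dominated convergence gives

$$t^{-4/3}I\to\frac1{4\pi^2}\int_{\mathbb R^2}y_1\big(x_1x_2(x_1+x_2)\big)\,dx .$$

The set $|x_1x_2(x_1+x_2)|\le z$ consists of six sectors of equal area. In the first quadrant, the substitution $x=r(v,1-v)$ gives the area $\frac12\mathrm B(\frac13,\frac13)z^{2/3}$, where B is Euler's beta function. The integral over $\mathbb R^2$ is thus

$$2\,\mathrm B(\tfrac13,\tfrac13)\int_0^\infty(1-\cos z)\,z^{-7/3}dz=\tfrac94\,\Gamma(\tfrac13)^2 .$$

If $\omega t\to\infty$, then $I'=o(t^{4/3})$ by Eq. (A1), and Eq. (5) follows. If $\omega t\to0$, then $y_t(\Pi-2\omega)\lesssim\min(t^2,\Pi^{-2})$, and the same argument gives $I'\sim I$. This doubles the constant.
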